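\documentclass[aps,pre,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\Op}{\operatorname{Op}}

\begin{document}
\title{Do L\'evy walks in a force field obey usual thermodynamics?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive a fractional Fokker-Planck equation (FFPE) for L\'evy walks, whose steps cost time, in a general external potential. Its generator is the velocity average of a fractional power of the Liouville operator. The derivation is rigorous, with an error bound that is independent of the dimension and has the optimal exponent. The known FFPE for subordinated L\'evy flights follows as a special case. The walk reaches the Boltzmann distribution in every confining potential. If the curvature of the potential is bounded below, the FFPE relaxes exponentially exactly when normal diffusion does. For a double well we obtain the low-temperature escape rate, including its prefactor. Unlike the rate for subordinated flights, it follows the Arrhenius law with the true temperature.
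\end{abstract}

\maketitle

Superdiffusion is commonly modelled by random motion with a broad distribution of step lengths. If the steps are instantaneous one has a L\'evy flight, whose mean-square displacement is infinite. If a long step takes a long time one has a L\'evy walk, which has finite moments and is the appropriate model for a massive particle \cite{ZDK}.

For flights in a potential $U(x)$, adding a drift to a fractional Laplacian gives a non-Boltzmann steady state \cite{JMF}. Sokolov, Klafter and Blumen \cite{SKB} showed that this can be avoided. From a subordinated random walk in a weak force they obtained
\begin{equation}
\frac{\partial P}{\partial t}=-K_{(\alpha)}(-{\cal L}_{FP})^{\alpha}P,\qquad
{\cal L}_{FP}P=\nabla\cdot\Big(\nabla P+\frac{\nabla U}{\theta}P\Big),
\label{SKB}
\end{equation}
where $\theta=k_BT$. This FFPE has the Boltzmann equilibrium, and it relaxes exponentially when the spectrum of ${\cal L}_{FP}$ is discrete. Another flight equation with the same equilibrium is discussed in Ref.~\cite{BS}.

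The construction of Ref.~\cite{SKB} explicitly excludes L\'evy walks. Sokolov and Metzler \cite{SM} treated walks in a constant force and left the case of a general force open. Other work covers collision models with thermal velocities \cite{BF}, harmonic traps \cite{Xu} and energy-conserving walks \cite{Dybiec}. For general forces there is a phase-space equation with memory \cite{FJBE}. In kinetic theory, fractional diffusion limits have been proved without a force \cite{MMM}, with a force that survives as an additive drift \cite{ASM}, and with reflecting walls, where the limit operator follows billiard trajectories \cite{Cesbron}. We know of no earlier reduction of a L\'evy walk in a general potential to a closed Markovian equation for the position which retains the Boltzmann equilibrium. Here we give such a reduction and use it to find relaxation and escape rates.

We consider a particle of unit mass in $\mathbb R^d$, in a smooth potential $U$ which is bounded below. It obeys Newton's law between collisions. At each collision, the first of which occurs at $t=0$, its velocity is redrawn from the Maxwell distribution, as in Andersen's thermostat \cite{Andersen}. The flight durations are independent, with mean $1$ and with a bounded density
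\begin{equation}
\psi(s)=b\,s^{-1-\mu}+O(s^{-2-\mu})\quad(s\to\infty),\qquad b>0,\quad 1<\mu=2\alpha<2.
\label{psi}
\end{equation}
For $U=0$ this is a L\'evy walk with $\overline{x^2}\propto t^{3-\mu}$ \cite{ZDK}. Let $\rho=e^{-U/\theta}/Z$ be the Boltzmann density, with $Z=1$ if it cannot be normalized, and write the density of the position as $P=\rho p$. We shall show that the FFPE of the walk is
\begin{equation}
\frac{\partial p}{\partial t}=-\kappa\Lambda p,\qquad
\Lambda f(x)=c_\mu\int_0^\infty\big\langle f(x)-f(x_s)\big\rangle_v\,\frac{ds}{s^{1+\mu}} .
\label{FFPE}
\end{equation}
Here $x_s$ is the Newtonian trajectory starting at $(x,v)$, the brackets denote the Maxwell average, $c_\mu=(2/\pi)\Gamma(1+\mu)\sin(\pi\mu/2)$, and $\kappa=b/c_\mu$.

The precise statement is as follows. Let $G(t)f(x)$ be the mean of $f$ at time $t$ for a walk started at $x$, so that $p(t)=G(t)^*p(0)$. Norms and scalar products are those of $L^2(\rho)$. If the Hessian satisfies $U''\ge-\Omega^2$ with $\Omega\ge0$, then for all $t>0$
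\begin{equation}
\big\|G(t)-e^{-\kappa t\Lambda}\big\|\le C\,(1+\Omega^\mu t)^2\,t^{-\delta},\qquad
\delta=\frac{\min(\mu-1,\,2-\mu)}{\mu}.
\label{main}
\end{equation}
For convex potentials one has $\Omega=0$. For $U(x)=V(x/L)$ the natural time scale is $t\propto L^\mu$, and the error on this scale is $O(L^{-\mu\delta})$, whatever the ratio of $V$ to $\theta$. If the whole of $\psi$ is kept in the generator, no condition on $U''$ is needed:
\begin{equation}
\big\|G(t)-e^{-tA}\big\|\le C\,t^{-\eta},\qquad \eta=1-\frac1\mu,\qquad
Af(x)=\int_0^\infty\big\langle f(x)-f(x_s)\big\rangle_v\,\psi(s)\,ds .
\label{univ}
\end{equation}
Until we reach the double-well example, $C$ and $c$ denote positive constants that depend only on $\psi$, and not on $U$, $\theta$ or $d$. The optimality of both exponents is shown below.

We start from an operator form of the walk. The Newtonian flow $\Phi_s$ preserves the Maxwell-Boltzmann measure. On the corresponding $L^2$ space one therefore has $h\circ\Phi_s=e^{isW}h$, where the Liouville operator $W=-i(v\cdot\nabla_x-\nabla U\cdot\nabla_v)$ is self-adjoint. The Maxwell average is the orthogonal projection $\Pi$ onto $L^2(\rho)$. To a function $h(\omega)$ we associate the operator, or quadratic form, $\Op(h)=\Pi h(W)\Pi$ on $L^2(\rho)$. Such operators do not in general commute. However, $\Op$ preserves inequalities, and the Cauchy-Schwarz inequality in the spectral representation of $W$ gives, for $g_1,g_2\ge0$,
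\begin{equation}
|h|^2\le g_1g_2\quad\Longrightarrow\quad
|(f_1,\Op(h)f_2)|^2\le(f_1,\Op(g_1)f_1)\,(f_2,\Op(g_2)f_2).
\label{CS}
\end{equation}
A flight of duration $s$ acts as $F(s)=\Pi e^{isW}\Pi$. Velocity reversal gives $F(-s)=F(s)$, so that
\begin{equation}
F(s)=\Op(\cos\omega s),\qquad A=\Op(a),\qquad \Lambda=\Op(|\omega|^\mu),\qquad
a(\omega)=\int_0^\infty(1-\cos\omega s)\psi(s)\,ds .
\label{symbols}
\end{equation}
We used $|\omega|^\mu=c_\mu\int_0^\infty(1-\cos\omega s)s^{-1-\mu}ds$. The self-adjoint operator $\Lambda$ is defined by the closed form $\||W|^\alpha f\|^2$. By Eq.~(\ref{psi}), the integral $m_2=\int_0^\infty s^2(\psi-bs^{-1-\mu})ds$ converges absolutely. The function $a$ is continuous, positive for $\omega\neq0$, and tends to $1$ at infinity. Hence
\begin{equation}
c\min(1,|\omega|^\mu)\le a\le C\min(1,|\omega|^\mu),\qquad
\big|a-\kappa|\omega|^\mu\big|\le C\min(\omega^2,|\omega|^\mu).
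\label{a}
\end{equation}

Let $\Psi(s)=\int_s^\infty\psi$. The propagator is an average of products of the contractions $F(s)$, so $\|G(t)\|\le1$. It obeys the renewal equation
\[
G(t)=\Psi(t)F(t)+\int_0^t\psi(s)F(s)G(t-s)\,ds,
\]
which also shows that it is weakly continuous. For ${\rm Re}\,z>0$ its Laplace transform is $\hat G=D^{-1}Q$, where $D=1-K$, $K=\Op(k)$, $Q=\Op(q)$ and
\[
k(z,\omega)=\int_0^\infty\psi(s)e^{-zs}\cos\omega s\,ds,\qquad
q(z,\omega)=\int_0^\infty\Psi(s)e^{-zs}\cos\omega s\,ds .
\]
Primes on these quantities denote $z$-derivatives. The norms of $K$, $K'$ and $Q$ are at most $1$.

Let us first prove Eq.~(\ref{univ}). Write $1-k=z+a+r$, so that $D=D_0+R$ with $D_0=z+A$ and $R=\Op(r)$. Then $r(0,\omega)=0$ and
\begin{equation}
r'=\int_0^\infty s\psi(s)\,(e^{-zs}\cos\omega s-1)\,ds,\qquad
q-1=\int_0^\infty\Psi(s)\,(e^{-zs}\cos\omega s-1)\,ds .
\label{rq}
\end{equation}
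Both weights are at most $C(1+s)^{-\mu}$, and the factor in parentheses is bounded by $\min\{2,(|z|+|\omega|)s\}$. Both integrals are thus bounded by $C\min(1,|z|+|\omega|)^{\mu-1}$. For $|z|\le1$, with $g=|z|+a$, Eq.~(\ref{a}) gives
\[
|r'|+|q-1|\le Cg^\eta,\qquad |r|\le C|z|g^\eta .
\]
Since $g\ge|z|$ and $\eta<1/2$, we have $g^\eta\le|z|^{\eta-1}g$ and $g^{2\eta}\le|z|^{2\eta-1}g$. With $B=\Op(g)=|z|+A$, Eq.~(\ref{CS}) yields
\begin{equation}
\|B^{-1/2}RB^{-1/2}\|\le C|z|^{\eta},\quad
\|B^{-1/2}R'B^{-1/2}\|\le C|z|^{\eta-1},\quad
\|B^{-1/2}(Q-1)\|\le C|z|^{\eta-1/2}.
\label{rel}
\end{equation}
Moreover $\|B^{-1}\|\le1/|z|$ and $\|B^{1/2}D_0^{-1}B^{1/2}\|\le\sqrt2$. A Neumann series then gives $\|B^{1/2}D^{-1}B^{1/2}\|\le2$ for $|z|\le z_0$, where $0<z_0\le1$ depends only on $\psi$.

For $|z|\ge z_0$ we use $2k=\hat\psi(z+i\omega)+\hat\psi(z-i\omega)$. At least one of the two arguments has modulus $\ge z_0$. On that part of the closed right half-plane $\sup|\hat\psi|<1$, because $\psi$ is a probability density and $\hat\psi$ vanishes at infinity. Therefore $\|K\|\le1-c$ and $\|D^{-1}\|\le C$ for $|z|\ge z_0$.

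Now put $E(t)=G(t)-\Psi(t)F(t)-e^{-tA}$. The Laplace transform of $tE(t)$ is
\[
-\hat E'={\cal X}-KD^{-1}Q',\qquad {\cal X}=D^{-1}D'D^{-1}Q-D_0^{-2}.
\]
Fix $t\ge1$ and unit vectors $f_1,f_2$, and integrate along the line $z=1/t+iy$. Where $|z|\le z_0$ we write
\[
{\cal X}=D^{-1}R'D^{-1}Q+D^{-2}(Q-1)+(D^{-2}-D_0^{-2}).
\]
By Eq.~(\ref{rel}) and $D^{-1}-D_0^{-1}=-D^{-1}RD_0^{-1}$, each of the three terms has norm at most $C|z|^{\eta-2}$. The $y$-integral of this bound is at most $Ct^{1-\eta}$. Where $|z|>z_0$ we write instead
\[
{\cal X}=-(K'+KD^{-1}K')D^{-1}Q-D_0^{-2}.
\]
By Plancherel's theorem, $\|K^*f_1\|$, $\|K'^*f_1\|$ and $\|Qf_2\|$ are bounded in $L^2(dy)$, since $\psi$, $s\psi$ and $\Psi$ are square integrable. Also $\|D_0^{-2}\|\le|z|^{-2}$. This range therefore contributes at most $C$ to $\int|(f_1,{\cal X}f_2)|dy$. For the remaining term, the estimates of $D^{-1}$, Plancherel's theorem and $s\Psi(s)\le Cs^{-\eta}$ give
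\[
\int\|D^{-1}\|^2\|K^*f_1\|^2dy\le Ct,\qquad
\int\|Q'f_2\|^2dy\le2\pi\int_0^\infty s^2\Psi^2e^{-2s/t}ds\le Ct^{1-2\eta}.
\]
Altogether $\int|(f_1,\hat E'f_2)|dy\le Ct^{1-\eta}$, and Laplace inversion gives $t\|E(t)\|\le Ct^{1-\eta}$. Since $\Psi(t)\le Ct^{-\mu}$, this proves Eq.~(\ref{univ}) for $t\ge1$. For $t<1$ it is trivial.

To pass from $A$ to $\Lambda$ we compare both with the generator of normal diffusion,
\[
H=-\theta\Delta+\nabla U\cdot\nabla=-\theta\rho^{-1}{\cal L}_{FP}\,\rho .
\]
For smooth $h(x)$ of compact support one has $-W^2h=v\cdot h''v-\nabla U\cdot\nabla h$. The Maxwell average of this expression is $-Hh$, and its variance is $2\theta^2\sum_{ij}|\partial_i\partial_jh|^2$. Integration by parts gives Bochner's identity $\|Hh\|^2=\theta^2\sum_{ij}\|\partial_i\partial_jh\|^2+\theta(\nabla h,U''\nabla h)$. Consequently
\begin{equation}
\Pi W^2h=Hh,\qquad \|W^2h\|^2\le3\|Hh\|^2+2\Omega^2(h,Hh).
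\label{mom}
\end{equation}
Relations of this kind are familiar from the theory of hypocoercivity \cite{DMS,CLW}. They extend to the domain of $H$, because the test functions are a core for $H$ \cite{BGL}.

For $w>0$, $f\in L^2(\rho)$ and $h$ in this domain, completing the square in the spectral representation of $W$ shows that
\[
2\,{\rm Re}(f,W^2h)-\|W^2h\|^2-w\|Wh\|^2\le\Big(f,\frac{W^2}{W^2+w}f\Big)\le\|f-h\|^2+\frac{\|Wh\|^2}{w}.
\]
We insert Eq.~(\ref{mom}), and take $h=(3H+2\Omega^2+w)^{-1}f$ on the left and $h=w(H+w)^{-1}f$ on the right. The result is
\begin{equation}
\frac{H}{3H+2\Omega^2+w}\le\Op\Big(\frac{\omega^2}{\omega^2+w}\Big)\le\frac{H}{H+w}.
\label{res}
\end{equation}
Integration over $w>0$ with the weight $\pi^{-1}\sin(\pi\alpha)w^{\alpha-1}$ gives, in the sense of forms,
\begin{equation}
H\,(3H+2\Omega^2)^{\alpha-1}\le\Lambda\le H^\alpha .
\label{compL}
\end{equation}
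Integration over $0<w<1$ only, together with Eq.~(\ref{a}), gives
\begin{equation}
cH\min\{(H+\Omega^2)^{\alpha-1},(H+\Omega^2)^{-1}\}\le A\le C\min(H^\alpha,1).
\label{compA}
\end{equation}

We can now prove Eq.~(\ref{main}). It suffices to show that
\begin{equation}
\|e^{-tA}-e^{-\kappa t\Lambda}\|\le Ct^{-\delta}\qquad\text{for }\kappa\Omega^\mu t\le1.
\label{short}
\end{equation}
Indeed, a longer interval can be cut into $n=\lceil\kappa\Omega^\mu t\rceil$ equal parts, which multiplies the bound by $n^{1+\delta}\le n^2$. Equation~(\ref{univ}) and $\delta\le\eta$ then give Eq.~(\ref{main}).

Put $\epsilon=(\kappa t)^{-1/\mu}\ge\Omega$ and $\gamma=\alpha\delta$. We may assume $\epsilon\le1$. For the proof of Eq.~(\ref{short}) only, we change units and write $W,H,\Omega,A,\Lambda$ for $W/\epsilon$, $H/\epsilon^2$, $\Omega/\epsilon$, $tA$, $\kappa t\Lambda$. Then $\Omega\le1$ and still $\Lambda=\Op(|\omega|^\mu)$. With $M=(1+H)^{1/2}$, Eqs.~(\ref{a}) and (\ref{compA}) imply
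\begin{equation}
a\le C\min(|\omega|,\epsilon^{-1})^\mu,\qquad
\big|a-|\omega|^\mu\big|\le C|\omega|^\mu\min(1,\epsilon|\omega|)^{2\gamma},\qquad
(1+A)^{-1}\le C(M^{-\mu}+\epsilon^\mu).
\label{scaled}
\end{equation}
The last bound is the inverse of $1+A\ge c\min(M,\epsilon^{-1})^\mu$. Let $Y=(1+W^2)^{1/2}$ and $\Lambda_1=\Pi Y^\mu\Pi$. By Eq.~(\ref{mom}), $\Pi Y^2h=M^2h$ and $\|Y^2h\|^2\le3\|M^2h\|^2$. The Heinz interpolation inequality, and the derivation of Eq.~(\ref{compL}) with $(Y,M^2,0)$ in place of $(W,H,\Omega)$, then give
\begin{equation}
\|Y^sh\|\le\sqrt3\,\|M^sh\|\quad(0\le s\le2),\qquad 3^{\alpha-1}M^\mu\le\Lambda_1\le M^\mu .
\label{heinz}
\end{equation}

We need slightly more smoothness of $(1+\Lambda)^{-1}f$ than these form bounds provide. It follows from an explicit version of Shneiberg's interpolation argument \cite{Sh}. Between vectors of bounded $M$-spectrum, $T(\sigma)=M^{\sigma-\alpha}\Lambda_1M^{-\sigma-\alpha}$ is analytic and bounded in the strip $0\le{\rm Re}\,\sigma\le\alpha$. By Eq.~(\ref{heinz}), $\|T-1\|$ is at most $1-3^{-1/2}$ on the left edge and at most $1+\sqrt3$ on the right edge. Since $\gamma/\alpha=\delta\le1/3$, the three-lines theorem gives
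\[
\|T(\gamma)-1\|\le(1-3^{-1/2})^{2/3}(1+\sqrt3)^{1/3}<0.8 .
\]
Vectors of bounded $M$-spectrum are a form core for $\Lambda_1$, again by Eq.~(\ref{heinz}). Hence $\Lambda_1^{-1}=M^{-\alpha-\gamma}T(\gamma)^{-1}M^{\gamma-\alpha}$, and $\|M^{\alpha+\gamma}\Lambda_1^{-1}\|\le5$. Let $\|f\|=1$ and $u=(1+\Lambda)^{-1}f$. From $\|1+\Lambda-\Lambda_1\|\le1$ we get $\|\Lambda_1u\|\le2$, and thus
\begin{equation}
\|M^{\alpha+\gamma}u\|\le10 .
\label{reg}
\end{equation}

Split $u=u_1+u_2$, where $u_1$ is the spectral part with $M\le1/\epsilon$. Define the residual
\[
f_0=f-(1+A)u_1=(1+\Lambda)u_2+(\Lambda-A)u_1,
\]
the second expression being understood in the form sense. Expanding the squares gives the identity
\begin{equation}
(f,(1+A)^{-1}f)-(f,u)=(u_1,(\Lambda-A)u_1)-(u_2,(1+\Lambda)u_2)+(f_0,(1+A)^{-1}f_0).
\label{ident}
\end{equation}
By Eqs.~(\ref{scaled})--(\ref{reg}), the first two terms on the right are $O(\epsilon^{2\gamma})$. The second expression for $f_0$, with Eq.~(\ref{CS}) and $|a-|\omega|^\mu|\le C\epsilon^\gamma|\omega|^{\mu+\gamma}$, gives $\|M^{-\alpha}f_0\|\le C\epsilon^\gamma$. The first expression, with $a\le C\epsilon^{\gamma-\alpha}|\omega|^{\alpha+\gamma}$, gives $\|f_0\|\le C\epsilon^{\gamma-\alpha}$. By the last bound in Eq.~(\ref{scaled}), the third term in Eq.~(\ref{ident}) is also $O(\epsilon^{2\gamma})$. Therefore
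\[
\|(1+A)^{-1}-(1+\Lambda)^{-1}\|\le C\epsilon^{2\gamma}\le Ct^{-\delta}.
\]
The exponentials are obtained by applying $\exp(1-1/x)$ to these two resolvents. This function extends from $(0,1]$ to a smooth function of compact support. Its Fourier representation, and $\|e^{iyX_1}-e^{iyX_2}\|\le|y|\|X_1-X_2\|$ for self-adjoint $X_1,X_2$, give Eq.~(\ref{short}). This completes the proof of Eq.~(\ref{main}), and we return to the original units.

The proofs used nothing about the flights except Eqs.~(\ref{symbols}) and (\ref{mom}), and for this reason they also cover Eq.~(\ref{SKB}). Replace the Newtonian flights by overdamped diffusion with a mobility equal to the time elapsed since the last collision. Then $F(s)=e^{-s^2H/2}$. This has the form (\ref{symbols}) with $W=\xi H^{1/2}$, where $\Pi$ averages over a standard normal variable $\xi$. Equation~(\ref{mom}) now holds with $\Omega=0$ for every potential, and $\Lambda=\langle|\xi|^\mu\rangle H^\alpha$. For $1/2<\alpha<1$ we thus obtain Eq.~(\ref{SKB}), with error $Ct^{-\delta}$ for forces of any strength, from a process whose force-free moments are finite. The two FFPEs differ in the order of two operations. The flight operator is $(\Pi W^2\Pi)^\alpha$, whereas that of the Newtonian walk is $\Pi(W^2)^\alpha\Pi$.

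We turn to the thermodynamic properties of the Newtonian walk, and assume from now on that $\rho$ is normalized. The Markov operators $F(s)$ are self-adjoint, so $A$ and $\Lambda$ obey detailed balance with respect to $\rho$. Their symbols vanish only at $\omega=0$. A zero mode $f(x)$ of either operator therefore satisfies $Wf=0$, that is $v\cdot\nabla f=0$ as a distribution, and is constant. By the spectral theorem, both semigroups converge strongly to the projection $\Pi_0$ on the constants. Equation~(\ref{univ}) gives the same for $G(t)^*$. Since $G(t)^*$ is a contraction on $L^1(\rho)$, in which $L^2(\rho)$ is dense,
\begin{equation}
\int|P(x,t)-\rho(x)|\,dx\to0
\end{equation}
for every initial density. No condition on the curvature or on the spectrum is required.

Let $\lambda_H$, $\lambda_A$ and $\lambda_\Lambda$ denote the spectral gaps. For $U''\ge-\Omega^2$, the outer members of Eqs.~(\ref{compL}) and (\ref{compA}) are nondecreasing functions of $H$ which vanish only at zero. Hence
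\begin{equation}
\lambda_\Lambda>0\iff\lambda_A>0\iff\lambda_H>0,\qquad
\lambda_H(3\lambda_H+2\Omega^2)^{\alpha-1}\le\lambda_\Lambda\le\lambda_H^\alpha .
\end{equation}
The FFPE relaxes exponentially if and only if normal diffusion does, whether or not the spectrum is discrete. For the walk itself, $\|G(t)-\Pi_0\|=e^{-\lambda_At}+O(t^{-\eta})$. For convex $U$, the min-max principle places the $n$th min-max value of $\Lambda$ between $3^{\alpha-1}\lambda_n^\alpha$ and $\lambda_n^\alpha$, where $\lambda_n$ is that of $H$. The eigenvalue rule of Ref.~\cite{SKB} then survives for walks, in every dimension, up to a factor smaller than $\sqrt3$.

As a first example take $U=\omega^2x^2/2$ in one dimension. By Mehler's formula, $F(s)$ multiplies the $n$th Hermite polynomial of $L^2(\rho)$ by $\cos^n\omega s$. The eigenvalues of $\Lambda$ are therefore
\begin{equation}
\Lambda_n=\frac{\omega^\mu}{2^n}\sum_{l=0}^n\binom nl|n-2l|^\mu ,
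\end{equation}
to be compared with $n^\alpha\omega^\mu$ for $H^\alpha$. The upper bound in Eq.~(\ref{compL}) is attained for $n=1$.

This example also shows that the exponents in Eqs.~(\ref{main}) and (\ref{univ}) cannot be improved. On the function $x$, the operator $\hat G$ acts as the number $q/(1-k)$. Put $z=\beta\kappa\omega^\mu$ with fixed $\beta>0$, and let $\omega\to0$. Dominated convergence in Eq.~(\ref{rq}) gives $1-q\simeq q_1$ and $r\simeq-\mu zq_1$, where $\simeq$ means that the ratio tends to $1$ and
\[
q_1=\frac b\mu\,\omega^{\mu-1}\int_0^\infty(1-\cos s)s^{-\mu}ds .
\]
Also $a=\kappa\omega^\mu+m_2\omega^2/2+o(\omega^2)$. Thus
\begin{equation}
(z+\kappa\omega^\mu)\hat G-1=\frac{[(\mu-1)\beta-1]\,q_1-m_2\omega^{2-\mu}/(2\kappa)}{1+\beta}+o(z^\delta).
\label{sharp}
\end{equation}
Suppose that $m_2\ne0$, as is the case for the standard choice $\psi\propto(\mu-1+s)^{-1-\mu}$, where $m_2<0$. For suitable $\beta$, Eq.~(\ref{sharp}) is then exactly of order $z^\delta$. An error $o(t^{-\delta})$, uniform over convex potentials, would make it $o(z^\delta)$. In the same way $(z+a)\hat G-1$ is exactly of order $z^\eta$ for $\beta\neq1/(\mu-1)$, so the exponent in Eq.~(\ref{univ}) is optimal for every $\psi$.

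Even in a fixed trap the walk, unlike its FFPE, has a nonexponential final tail. If the mean position decayed exponentially, $q=(1-k)\hat G$ would have a bounded derivative for ${\rm Re}\,z>0$. But ${\rm Re}\,q'(\sigma+i\omega,\omega)=-\int_0^\infty s\Psi e^{-\sigma s}\cos^2\omega s\,ds$ diverges as $\sigma\downarrow0$.

Our second example is Kramers' problem, for which it is essential that Eq.~(\ref{univ}) is uniform in $\theta$. Let $U$ have exactly three critical points, all nondegenerate: two minima $x_\pm$, and a saddle at the origin with $U(0)=0$ and a single negative Hessian eigenvalue $-\omega_b^2$. Let $U''$ be bounded, and uniformly positive outside a compact set. The set $\{U<0\}$ then consists of two wells $O_\pm\ni x_\pm$, whose closures meet only at the saddle. Transition-state theory gives the relaxation rate
\[
\lambda_{\rm TST}=\frac{\omega_b}{2\pi}\sum_\pm\sqrt{\frac{\det U''(x_\pm)}{|\det U''(0)|}}\;e^{-\Delta U_\pm/\theta},\qquad\Delta U_\pm=-U(x_\pm).
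\]
We claim that, as $\theta\to0$,
\begin{equation}
\frac{\lambda_A}{\lambda_{\rm TST}}\to\frac1{\omega_b}\int_0^\infty\psi(s)\ln\cosh(\omega_bs)\,ds,\qquad
\frac{\lambda_\Lambda}{\lambda_{\rm TST}}\to\frac{2\,\Gamma(\mu)(2^\mu-1)\zeta(\mu)}{\pi^\mu}\,\omega_b^{\mu-1},
\label{kramers}
\end{equation}
where $\zeta$ is Riemann's function. Both operators have the form $A_\nu=\int_0^\infty\nu(s)(1-F(s))ds$ with $\int\nu\min(s,s^2)ds<\infty$, and we treat them together. Constants may now depend on $U$, but not on $\theta$.

We use the customary error-function trial state (see, e.g., Ref.~\cite{BLM}). Take $x_1$ along the unstable direction, pointing into $O_+$. Choose $r_0$ so small that on $|x|\le2r_0$ one has $U+\omega_b^2x_1^2\ge c|x|^2$, and $\pm x_1>0$ on $\overline O_\pm\setminus\{0\}$. Let $\phi\ge0$ be a smooth cutoff supported in the interior of this ball and equal to $1$ for $|x|\le r_0$. Let $\phi_\pm\ge0$ be smooth cutoffs equal to $1$ on $\overline O_\pm\cap\{|x|\ge r_0\}$, with disjoint compact supports which avoid the origin and on which $\pm\phi x_1\ge0$. For a large constant $\ell_0$, the reaction coordinate $\ell=\phi x_1+\ell_0(\phi_+-\phi_-)$ satisfies
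\begin{equation}
\ell=x_1\ \text{near }0,\qquad\pm\ell>0\ \text{on }O_\pm,\qquad U+\omega_b^2\ell^2\ge c|x|^2\ \text{on }\mathbb R^d .
\label{ell}
\end{equation}
Put $\chi={\cal N}(\omega_b\ell/\sqrt\theta)$, with ${\cal N}$ the standard normal distribution function, and let $j=v\cdot\nabla\chi$ and $S=(2\pi\theta)^{d/2}/Z$. Laplace's method gives
\[
\|j\|^2\simeq\frac{\omega_b^2\,S}{2\pi\sqrt{|\det U''(0)|}},\qquad
{\rm Var}\,\chi\simeq p_+p_-,\qquad p_\pm=\frac{S\,e^{\Delta U_\pm/\theta}}{\sqrt{\det U''(x_\pm)}} .
\]
Since $p_++p_-\to1$, it follows that $\|j\|^2/{\rm Var}\,\chi\simeq\omega_b\lambda_{\rm TST}$.

To follow $j$ along the flow, set $(x,v)=\sqrt\theta(X,V)$ and multiply functions by the square root of the equilibrium density in these variables. This is a unitary map onto $L^2(dX\,dV)$, after which $\Pi$ does not depend on $\theta$. By Eq.~(\ref{ell}) and dominated convergence, the image of $S^{-1/2}j$ converges in norm. Its limit is the corresponding function for the quadratic part of $U$, with profile $\chi_0={\cal N}(\omega_bX_1)$. The operator $e^{isW}$ becomes composition with the flow in the potential $U(\sqrt\theta X)/\theta$. These flows preserve volume and converge locally uniformly to the linearized flow, so the operators converge strongly. Since $\chi\circ\Phi_s-\chi=\int_0^sj\circ\Phi_u\,du$, the limits at fixed $s$ can be computed for the inverted oscillator.

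For this computation set $\omega_b=1$ and omit the stable directions, which factor out. Then $X_s=X\cosh s+V\sinh s$ and $V_s=X_s\tanh s+V/\cosh s$. The profile is invariant under a flight of any duration:
\[
\langle{\cal N}(X_s)\rangle_V={\cal N}\big(X\cosh s/\sqrt{1+\sinh^2s}\big)={\cal N}(X).
\]
The autocorrelation of the limiting $j$ is proportional to $\int VV_s\,e^{-(V^2+X_s^2)/2}dX\,dV$. Taking $X_s$ as integration variable shows that this equals $2\pi/\cosh^2s$. Now
\[
(\chi,(1-F(s))\chi)=\tfrac12\|\chi\circ\Phi_s-\chi\|^2=\int_0^s(s-u)(j,j\circ\Phi_u)\,du .
\]
Restoring $\omega_b$, we find for each $s$
\begin{equation}
\frac{(\chi,(1-F(s))\chi)}{\|j\|^2}\to\frac{\ln\cosh\omega_bs}{\omega_b^2},\qquad
\frac{\|(1-F(s))\chi\|}{\|j\|}\to0 .
\label{lim}
\end{equation}
The two ratios are bounded by $s^2/2$ and by $s$, respectively.

Long flights need a better bound on the first ratio. Let $\chi_1$ be a fixed smooth function of $\ell/\sqrt\theta$ which rises from $0$ to $1$ on $[-1,1]$ and is constant on either side. Both $|\chi-\chi_1|^2$ and $\sqrt\theta|\nabla\chi_1|$ are at most $Ce^{-\omega_b^2\ell^2/\theta}$. By Eq.~(\ref{ell}), $\|\chi-\chi_1\|^2\le CS$ and
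\[
\|\chi_1\circ\Phi_s-\chi_1\|^2\le\|\chi_1\circ\Phi_s-\chi_1\|_{L^1}\le s\|v\cdot\nabla\chi_1\|_{L^1}\le CSs .
\]
The first ratio in Eq.~(\ref{lim}) is therefore at most $C\min(s,s^2)$. For $f=(\chi-\Pi_0\chi)/\sqrt{{\rm Var}\,\chi}$, dominated convergence gives
\begin{equation}
(f,A_\nu f)\simeq\frac{\lambda_{\rm TST}}{\omega_b}\int_0^\infty\nu(s)\ln\cosh(\omega_bs)\,ds,
\label{upper}
\end{equation}
and the left side is an upper bound on the gap.

For the lower bound, restrict $\nu$ to $[1/n,n]$ with $n$ large. This gives a bounded operator $A_n\le A_\nu$ whose symbol is at least $c_n\omega^2/(1+\omega^2)$. We use one known fact: the low eigenvalues of $H$ converge, as $\theta\to0$, to those of the harmonic approximations at the critical points \cite{Simon}. Only the two minima contribute a zero eigenvalue, so the third eigenvalue of $H$ stays bounded away from zero. By Eq.~(\ref{res}) with $w=1$ and the min-max principle, the spectrum of $A_n$ on functions of zero mean consists, for small $\theta$, of one small eigenvalue $\lambda$ and a subset of $[g_n,\infty)$, with $g_n>0$ independent of $\theta$. There $(A_n-\lambda)(A_n-g_n)\ge0$, which gives the Temple-type bound
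\[
\lambda\ge(f,A_nf)-\|A_nf\|^2/g_n .
\]
By Eq.~(\ref{lim}), $\|A_nf\|^2=o(\lambda_{\rm TST})$. Letting first $\theta\to0$ and then $n\to\infty$ shows that Eq.~(\ref{upper}) is asymptotically equal to the gap of $A_\nu$.

For $\nu=\psi$ this is the first formula in Eq.~(\ref{kramers}). The second follows for $\nu=c_\mu s^{-1-\mu}$ from
\[
\ln\cosh s=\sum_{n\ge0}\ln\Big(1+\frac{s^2}{s_n^2}\Big),\quad s_n=\pi\big(n+\tfrac12\big),\qquad
c_\mu\int_0^\infty\ln\Big(1+\frac{s^2}{s_n^2}\Big)\frac{ds}{s^{1+\mu}}=\frac{2\Gamma(\mu)}{s_n^{\mu}} .
\]

The rate $\lambda_A$ is that of the non-Markovian walk itself. The weight of $f$ outside the slow mode of $A$ is at most $(f,Af)/g_n\to0$, and $f$ differs by $o(1)$ in norm from the centered and normalized indicator of $O_+$. By Eq.~(\ref{univ}), the normalized autocorrelation of the well population at time $t=\tau/\lambda_A$ therefore tends to $e^{-\tau}$ for each $\tau>0$. The activation energy is the full barrier height. In contrast, the rate given by Eq.~(\ref{SKB}) is proportional to $\lambda_H^\alpha$, and so contains $e^{-\alpha\Delta U/\theta}$, as if the temperature were $T/\alpha$.

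For Poissonian collisions the barrier problem was studied by Shushin \cite{Shushin}, and the prefactor was obtained rigorously by Normand \cite{Normand} as a double integral. This provides a check. The substitution $(1-z)/(1+z)=\sqrt2\tanh\omega_bs$ in both of Normand's variables turns his expression into $\lambda_{\rm TST}/\omega_b$ times the mean of $\ln\cosh\omega_bs+\ln\cosh\omega_bs'-\ln\cosh\omega_b(s-s')$ over two independent exponential times. Since $|s-s'|$ is again exponential, this agrees with the first formula in Eq.~(\ref{kramers}) for $\psi=e^{-s}$.

In summary, we have reduced thermal L\'evy walks with $1<\mu<2$ in an external potential to a Markovian FFPE, with a dimension-free error of optimal order. The same argument yields the FFPE of subordinated flights. Ballistic walks, $\mu\le1$, and walks observed from the middle of a flight are not covered. The Boltzmann distribution is reached in every confining potential. When the curvature is bounded below, exponential relaxation of the FFPE is equivalent to that of normal diffusion. In barrier crossing the L\'evy statistics enter only the prefactor. For these walks, both the equilibrium state and the activation law are those of ordinary thermodynamics.

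\end{document}
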